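\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Jd}{\mathbf{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Poly}{\mathscr{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\oP}{\overline{\Pi}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Non-local Jacobi semigroups in the full parameter range]
{Non-local Jacobi semigroups in the full parameter range: spectral bases and contractivity without warm-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-local Jacobi operators of Cheridito, Patie, Srapionyan and Vaidyanathan for every drift and jump measure that yields a Markov semigroup. Unless the invariant law is a point mass, we obtain a spectral expansion and show that, after a deterministic delay, the semigroup contracts $\Phi$-entropies and is hypercontractive at the optimal rate. If there are jumps, this rate cannot be attained without a delay. Away from one boundary case, we prove a logarithmic Sobolev inequality, which removes the delay at a smaller rate, and we find the exact order of the $L^1\to L^\infty$ norm for small times. Under a logarithmic moment condition on the small jumps, the semigroup is similar to the classical Jacobi semigroup acting on a reweighted $L^2$ space. This gives the exact order of the spectral projections, and a necessary and sufficient condition for the eigenpolynomials to form a Schauder basis.
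\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the family of non-local Jacobi operators on $[0,1]$,
\begin{equation}\label{eq:J}
\J f(x)=\Jd_\mu f(x)-\int_1^\infty f'(x/y)\,h(y)\frac{dy}{y},\qquad
\Jd_\mu f(x)=x(1-x)f''(x)+(\mu-\lambda x)f'(x).
\end{equation}
The local part $\Jd_\mu$ generates the Jacobi, or Wright--Fisher, diffusion, which is reversible for a beta law and is diagonalized by the Jacobi polynomials. The integral term adds jumps from $x$ to $e^{-r}x$ at rate $\Pi(dr)/x$, where $\Pi$ is the measure with tail $e^rh(e^r)$. These jumps destroy reversibility.

The operators \eqref{eq:J} were introduced by Cheridito, Patie, Srapionyan and Vaidyanathan \cite{CPSV}, who write $\lambda_1$ for $\lambda$. For $h\not\equiv0$ they assume that
\begin{equation}\label{eq:old}
\Pi\text{ is finite},\qquad \hbar:=\int_1^\infty h(y)\,dy<\mu,\qquad \lambda>\mu+\mathbf 1_{\{\mu<1+\hbar\}}.
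\end{equation}
By intertwining with classical Jacobi operators, they construct the semigroup $\Q$ and its invariant law $\beta$, expand $\Q_t$ in eigenfunctions for $t>0$, and prove that the variance decays at rate $2\lambda$ up to a constant factor. Their entropy and contractivity bounds concern, in place of $\Q_t$, its average $\Q_{t+\tau}$ over an independent random warm-up time $\tau$. They reach the rate $2\lambda$ only when $\lambda>2(\mu+\mathbf 1_{\{\mu<1+\hbar\}})$. Miclo and Patie \cite{MP} develop the general theory behind such warm-up times. Products of these semigroups are treated in \cite{PV} and first passage times in \cite{DPS}, both within \eqref{eq:old}. The Laguerre analogue is due to Patie and Savov \cite{PS}. Well-posedness of the martingale problem is known in greater generality from Cuchiero, Larsson and Svaluto-Ferro \cite{CLS}.

We improve on \cite{CPSV} in three directions.
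\begin{enumerate}[(1)]
\item \emph{The range.} All three conditions in \eqref{eq:old} are removed. The spectral theorem holds whenever $\J$ generates a Markov semigroup whose invariant law is not a point mass (Theorems \ref{thm:exist} and \ref{thm:spec}).
\item \emph{The warm-up.} In this whole range, the optimal rate $2\lambda$ holds after a deterministic delay, and some delay is necessary if $h\not\equiv0$ (Theorem \ref{thm:rate}). For $\lambda>\mu$, entropy decay and hypercontractivity hold from time $0$ at a positive rate, and we determine the order of $\|\Q_t\|_{1\to\infty}$ (Theorem \ref{thm:nowarm}).
\item \emph{The expansion at $t=0$.} We find the order of the spectral projections and decide when the eigenfunctions form a basis of $L^2(\beta)$ (Theorem \ref{thm:basis}). The answer exhibits a phase transition.
\end{enumerate}
Direction (3) requires $\lambda>\mu$ and $\int_0^1r\log(1/r)\,\Pi(dr)<\infty$, both of which follow from \eqref{eq:old}. We do not settle the basis problem without these conditions, and we do not remove the delay when $\lambda=\mu$. Our results also correct two comments in \cite{CPSV}. Finiteness of $\Pi$ is not necessary for an invariant law to exist. The spectral projections can be uniformly bounded, and the expansion can converge strongly at $t=0$, even if $h\not\equiv0$.

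Intertwining with two classical operators is the method of \cite{CPSV,PS}. We add two ingredients. The first is a renewal equation that expresses $\beta$ through the scale function of a L\'evy process, and yields two-sided bounds on its density. The second is that one of the intertwiners, viewed as an operator from $L^2(\beta)$ to \emph{itself}, is the exponential of a bounded operator.

Section \ref{sec:main} contains the statements, Section \ref{sec:proofs} the proofs and Section \ref{sec:ex} some examples. The classical facts that we use are recalled in Appendix \ref{app}.

\section{Main results}\label{sec:main}

The following is in force throughout.

\begin{assumption}
We have $\lambda,\mu>0$. The function $\oP(r)=e^rh(e^r)$, $r>0$, is non-negative, non-increasing and right-continuous, and $\int_1^\infty h(y)\,dy/y<\infty$.
\end{assumption}

Thus $\oP$ is the tail of a measure $\Pi$ on $(0,\infty]$ with $\int(1\wedge r)\,\Pi(dr)<\infty$. An atom at $\infty$ produces jumps to $0$. By Fubini's theorem,
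\begin{equation}\label{eq:jump}
\J f(x)=\Jd_\mu f(x)+\frac1x\int_{(0,\infty]}\bigl(f(e^{-r}x)-f(x)\bigr)\Pi(dr),\qquad 0<x\le1.
\end{equation}
We write $\Poly$ for the polynomials, $p_n(x)=x^n$, $(a)_n=a(a+1)\cdots(a+n-1)$ and $\beta[f]=\int f\,d\beta$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

\subsection{The semigroup and its invariant measure}
Set $\lambda_n=n(n+\lambda-1)$ and
\[
H(u)=\int_0^\infty e^{-ur}\,\oP(r)\,dr,\qquad \varphi(u)=u+\mu-1-H(u),\qquad
\ell(u)=\prod_{1\le k\le u}\frac{\varphi(k)}{k+\mu-1}.
\]
The function $H\colon\mathbb R\to[0,\infty]$ is finite on $(0,\infty)$ and tends to $0$ at infinity. We shall refer to the condition
\begin{equation}\tag{L}\label{L}
\int_{(0,1)}r\log(1/r)\,\Pi(dr)<\infty .
\end{equation}
Since $\sum_{k\ge1}H(k)/k=-\int_0^\infty\oP(r)\log(1-e^{-r})\,dr$, it is equivalent to $\sum_k H(k)/k<\infty$. When $\mu>H(1)$, it is therefore equivalent to $\ell(\infty)>0$.

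\begin{theorem}\label{thm:exist}\mbox{}
\begin{enumerate}[\rm(i)]
\item The closure of $(\J,\Poly)$ in $C[0,1]$ generates a Markov semigroup $\Q=(\Q_t)_{t\ge0}$ if and only if $\lambda\ge\mu\ge H(1)$.
\item In that case $\Q$ has a unique invariant probability measure $\beta$, and $\Q_tf\to\beta[f]$ uniformly for $f\in C[0,1]$. Its moments are
\begin{equation}\label{eq:mom}
m_n=\beta[p_n]=\prod_{k=1}^n\frac{\varphi(k)}{k+\lambda-1}.
\end{equation}
If $\mu=H(1)$, then $\beta=\delta_0$. If $\lambda=\mu$ and $h\equiv0$, then $\beta=\delta_1$.
\item In all other cases $\beta$ has no atom at $0$ and has a positive continuous density $\beta(x)$ on $(0,1)$. Moreover $\beta[1-t,1]\asymp t^{\lambda-\mu}\ell(1/t)$ for $0<t\le1$. There is an atom at $1$ if and only if $\lambda=\mu$ and \eqref{L} holds.
\end{enumerate}
\end{theorem}

Part (i) is essentially contained in \cite{CLS}. \emph{From now on we are in case} (iii), that is, $\lambda\ge\mu>H(1)$, with $h\not\equiv0$ if $\lambda=\mu$. The semigroup extends to each $L^p(\beta)$, and $\|\cdot\|_p$ and $\|\cdot\|_{p\to q}$ refer to these spaces. Being dense and invariant, $\Poly$ is a core for the generator in $L^2(\beta)$. Define
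\[
\theta=\max\{a>0:\ \varphi(1-a)\ge0\}.
\]
The maximum exists by monotone convergence. We have $\theta\le\mu$, with equality only if $h\equiv0$, so that $\theta<\lambda$. Under \eqref{eq:old}, $\theta$ is $\mathsf r_1$ or $1+d_\phi$ in the notation of \cite{CPSV}. Some formulas simplify under Cram\'er's condition
\begin{equation}\tag{C}\label{C}
\varphi(1-\theta)=0\quad\text{and}\quad\int_0^\infty re^{(\theta-1)r}\,\oP(r)\,dr<\infty .
\end{equation}
It holds automatically if $\theta<1$ or if $\Pi$ has bounded support. We shall see that it implies $\beta(x)\asymp x^{\theta-1}$ on $(0,\frac12]$.

\subsection{Spectral theory}
For $0<a<\lambda$, let $\beta_a$ be the invariant law of $\Jd_a$, let $\mathbf Q^{(a)}$ be its semigroup, and let $\sP_n^{(a)}$ be its orthonormal polynomials; see Appendix \ref{app}. Put
\[
\cP_n(x)=\sP_n^{(\theta)}(0)\sum_{k=0}^n(-1)^k\binom nk\frac{(n+\lambda-1)_k}{\varphi(1)\cdots\varphi(k)}\,x^k,
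\]
and let $f\otimes g$ denote the operator $u\mapsto\beta[ug]f$.

\begin{theorem}\label{thm:spec}
There is a unique sequence $(\cV_n)_{n\ge0}$ in $L^2(\beta)$ biorthogonal to $(\cP_n)_{n\ge0}$. Both sequences are complete and consist of bounded functions, and $(\cP_n)$ is a Bessel sequence with bound $1$. For $t>0$,
\begin{equation}\label{eq:exp}
\Q_t=\sum_{n\ge0}e^{-\lambda_nt}\,\cP_n\otimes\cV_n ,
\end{equation}
with absolute convergence in $\|\cdot\|_{1\to\infty}$. On $L^2(\beta)$ the operator $\Q_t$ is compact, its non-zero spectrum consists of the algebraically simple eigenvalues $e^{-\lambda_nt}$, and $\sigma(\J)=\{-\lambda_n:n\ge0\}$. It is self-adjoint if and only if $h\equiv0$. If $\lambda>\mu$, then
\begin{equation}\label{eq:sigma}
\|\cP_n\|_\infty\|\cV_n\|_\infty\le\sigma_n\|\sP_n^{(\theta)}\|_\infty\|\sP_n^{(\mu)}\|_\infty,\qquad
\sigma_n^2=\frac{(\mu)_n(\lambda-\theta)_n}{(\theta)_n(\lambda-\mu)_n}.
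\end{equation}
\end{theorem}

Under \eqref{eq:old}, the expansion in $L^2(\beta)$ and the description of the spectrum are \cite[Theorem 2.4]{CPSV}. The next result describes what happens at $t=0$. Let $V$ be the linear map on $\Poly$ given by $Vp_n=\ell(n)p_n$.

\begin{theorem}\label{thm:basis}
Let $\lambda>\mu$. The map $V$ extends to a bounded invertible operator on $L^2(\beta)$ if and only if \eqref{L} holds. In that case the following are true.
\begin{enumerate}[\rm(i)]
\item $L^2(\beta)\subset L^2(\beta_\mu)$, and $\Q_t=V^{-1}\mathbf Q^{(\mu)}_tV$ on $L^2(\beta)$.
\item For $n\ge1$,
\[
\|\cP_n\otimes\cV_n\|_{2\to2}^2\asymp\int_0^1(x+n^{-2})^{\frac12-\mu}\beta(dx).
\]
These norms are bounded if and only if $\int_1^\infty y^{\mu-\frac32}h(y)\,dy<\frac12$.
\item $(\cP_n)$ is a Schauder basis of $L^2(\beta)$, that is, \eqref{eq:exp} converges strongly at $t=0$, if and only if
\begin{equation}\label{eq:B}
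\sup_{0<x\le1/2}\ \frac1{x^{\frac32-\mu}\beta(x)}\int_0^xy^{\frac12-\mu}\beta(dy)<\infty .
\end{equation}
It is an unconditional basis if and only if $h\equiv0$.
\item Under \eqref{C}, $(\cP_n)$ is a Schauder basis if and only if $\mu-\theta<\frac12$, and for $n\ge2$,
\[
\|\cP_n\otimes\cV_n\|_{2\to2}\asymp
\begin{cases}1,&\mu-\theta<\frac12,\\ \sqrt{\log n},&\mu-\theta=\frac12,\\ n^{\mu-\theta-\frac12},&\mu-\theta>\frac12.\end{cases}
\]
\end{enumerate}
\end{theorem}

For comparison, the upper bounds on these norms in \cite{CPSV} all grow faster than $n^{\mu-\theta}$.

\subsection{Convergence to equilibrium and contractivity}
We call a continuous function $\Phi$ on an interval $I$ \emph{admissible} if, in the interior of $I$, it is $C^2$ and $\Phi''$ is positive and convex. This includes the functions admitted in \cite{CPSV}, for which $1/\Phi''$ is concave. For $f\in L^1(\beta)$ with values in $I$, set $\Ent^\Phi(f)=\beta[\Phi(f)]-\Phi(\beta[f])$. The choices $\Phi(r)=r^2$ and $\Phi(r)=r\log r$ give $\Var$ and $\Ent$. Fix $t_0>0$ such that
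\begin{equation}\label{eq:t0}
\sum_{n\ge1}e^{-\lambda_nt_0}\|\cP_n\|_\infty\|\cV_n\|_\infty\le\tfrac12 .
\end{equation}
If $\lambda>\mu$, then \eqref{eq:sigma} provides such a $t_0$ in terms of $\lambda,\mu,\theta$ alone.

\begin{theorem}\label{thm:rate}\mbox{}
\begin{enumerate}[\rm(i)]
\item For all $t\ge0$ and all admissible $\Phi$,
\[
\Ent^\Phi(\Q_{t_0+t}f)\le e^{-2\lambda t}\Ent^\Phi(f),\qquad
\|\Q_{t_0+t}\|_{2\to q}\le1\quad\text{for }2\le q\le1+e^{2\lambda t}.
\]
\item Neither estimate holds with a rate larger than $2\lambda$, whatever the delay. If $h\not\equiv0$, neither holds with $t_0=0$.
\item If $\lambda>\mu$, then for all $t\ge0$ and $f\in L^2(\beta)$,
\[
\Var(\Q_tf)\le\frac{\mu(\lambda-\theta)}{\theta(\lambda-\mu)}\,e^{-2\lambda t}\Var(f).
\]
\end{enumerate}
\end{theorem}

For general $\Phi$, \cite[Theorem 2.5]{CPSV} gives the rate $\lambda-1$ after a random time, provided that $\lambda/2$ is a large enough integer. The constant in (iii) is the infimum of the constants in that theorem if $\mu\ge1+\hbar$, and is strictly smaller otherwise. By (ii), removing the delay must cost something in the rate.

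\begin{theorem}\label{thm:nowarm}
Let $\lambda>\mu$.
\begin{enumerate}[\rm(i)]
\item There is $\alpha>0$, depending only on $\lambda,\mu,\theta$, such that for $f\in C^1[0,1]$,
\begin{equation}\label{eq:LSI}
\alpha\Ent(f^2)\le4\,\cE(f),\qquad \cE(f):=\int_0^1x(1-x)f'(x)^2\beta(dx).
\end{equation}
For all $t\ge0$, $f\in L^1_+(\beta)$ and $1<p\le q\le1+(p-1)e^{\alpha t}$,
\[
\Ent(\Q_tf)\le e^{-\alpha t}\Ent(f),\qquad\|\Q_t\|_{p\to q}\le1 .
\]
\item For $0<t\le1$,
\[
\|\Q_t\|_{1\to\infty}\asymp\frac1{v(t)},\qquad v(t):=\min\bigl\{\sqrt t,\ \beta[0,t],\ \beta[1-t,1]\bigr\}.
\]
Under \eqref{C} and \eqref{L}, this reads $\|\Q_t\|_{1\to\infty}\asymp t^{-\max\{\theta,\,\lambda-\mu,\,1/2\}}$.
\end{enumerate}
\end{theorem}

For $h\equiv0$, part (ii) agrees with the sharp Jacobi heat kernel bounds \cite{NSS}. It shows that the exponent $(\lambda-\mu)/(\lambda-\mu-1)$ quoted for the classical semigroup in \cite{CPSV} is too small when $\lambda-\mu>2$. We do not claim that $\alpha$, $t_0$ or the constant in Theorem \ref{thm:rate}(iii) is optimal.

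\section{Proofs}\label{sec:proofs}

We put $b=\lambda-\mu$. Convolution on $[0,\infty)$ is denoted by $*$ and the Laplace transform by a hat. The positive constants $c,C$ may change from line to line. We call them \emph{uniform} if they depend only on $\lambda,\mu,\theta$.

\subsection{Proof of Theorem \ref{thm:exist}(i) and (ii)}
From \eqref{eq:J},
\begin{equation}\label{eq:Jp}
\J p_n=n\varphi(n)p_{n-1}-\lambda_np_n .
\end{equation}
A Markov generator satisfies $\J f(x_0)\le0$ whenever $f$ is maximal at $x_0$. For $-p_1$ at $0$ this gives $\varphi(1)=\mu-H(1)\ge0$. For $p_n$ at $1$ it gives $\mu-\lambda\le H(n)$, which tends to $0$.

Conversely, let $\lambda\ge\mu\ge H(1)$. The maximum principle holds on $(0,1]$ by \eqref{eq:jump}, and at $0$ because $\J f(0)=\varphi(1)f'(0)$. By \eqref{eq:Jp}, $1-\J$ maps $\Poly$ onto itself, and $\J1=0$. The Hille--Yosida--Ray theorem \cite[Theorem 4.2.2]{EK} now gives (i). By approximation, $C^2[0,1]$ lies in the domain of the generator.

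On polynomials of degree at most $n$, $\J$ has the distinct eigenvalues $0>-\lambda_1>\dots>-\lambda_n$. Hence $\Q_tf$ converges uniformly to a constant for $f\in\Poly$, and then for $f\in C[0,1]$. This limit defines the unique invariant law. The relation $\beta[\J p_n]=0$ gives \eqref{eq:mom}, and in the two exceptional cases $m_1=0$ or $m_1=1$. \qed

\subsection{Preliminaries}
Let $w_0(s)=e^{(1-\mu)s}$ for $s\ge0$, and define
\begin{equation}\label{eq:w}
w=\sum_{j\ge0}w_0*(\oP*w_0)^{*j},\qquad \nu(r)=\frac1{e^r-1}\sum_{j\ge1}\frac1j(\oP*w_0)^{*j}(r).
\end{equation}
For $u>1-\mu$, summing a geometric series gives $\hat w(u)=1/\varphi(u)$ if $\varphi(u)>0$, and $\hat w(u)=\infty$ otherwise. Also $(e^r-1)\nu(r)\le(\oP*w)(r)$.

The first lemma extends the intertwinings of \cite{CPSV} to our range, with the endpoint parameters $\theta$ and $\mu$.

\begin{lemma}\label{lem:kernels}
There are random variables $Z,Y$ in $(0,1]$ such that $\Lambda f(x)=\mathbb Ef(xZ)$ and $Vf(x)=\mathbb Ef(xY)$ satisfy
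\[
\Lambda p_n=\frac{(\theta)_n}{\varphi(1)\cdots\varphi(n)}\,p_n,\qquad Vp_n=\ell(n)p_n .
\]
On $\Poly$ we have $\J\Lambda=\Lambda\Jd_\theta$ and $V\J=\Jd_\mu V$. Moreover $\beta[\Lambda f]=\beta_\theta[f]$ and, if $b>0$, $\beta_\mu[Vf]=\beta[f]$ for bounded measurable $f$.
\end{lemma}

\begin{proof}
Let $d=\theta-1$. For $u\ge1$ we have $\varphi(u)=\varphi(-d)+u+d+H(-d)-H(u)$. Therefore
\[
\frac{\varphi(u)}{u+d}=1+\hat g(u),\qquad g(t)=\varphi(-d)e^{-dt}+\int_0^\infty e^{dr}\,\oP(t+r)\,dr .
\]
Here $\varphi(-d)\ge0$, with equality if $d<0$. So $g$ is bounded, non-negative and non-increasing, and $\psi(u)=u+u\hat g(u)$ is the Laplace exponent of a possibly killed subordinator $\xi$ with unit drift. Its exponential functional $Z=\int_0^\infty e^{-\xi_t}dt$ lies in $(0,1]$ and has moments $n!/(\psi(1)\cdots\psi(n))$; see \cite{BY}. These are the required moments.

Since $\sum_{k=1}^ne^{-kr}=(1-e^{-nr})/(e^r-1)$, we have
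\begin{equation}\label{eq:nu}
\int_0^\infty(1-e^{-nr})\nu(r)\,dr=\sum_{k=1}^n\sum_{j\ge1}\frac1j\Bigl(\frac{H(k)}{k+\mu-1}\Bigr)^j=-\log\ell(n).
\end{equation}
We take for $-\log Y$ the value at time $1$ of the driftless subordinator with L\'evy density $\nu$. The remaining identities hold on monomials by \eqref{eq:Jp} and \eqref{eq:mom}, and measures on $[0,1]$ are determined by their moments.
\end{proof}

By Jensen's inequality, $\Lambda\colon L^p(\beta_\theta)\to L^p(\beta)$ is a contraction, and so is $V\colon L^p(\beta)\to L^p(\beta_\mu)$ if $b>0$. Since $Z\le1$, we also get $\beta\{0\}=0$ and
\begin{equation}\label{eq:dom}
\beta[x,1]\ge\beta_\theta[x,1]\ge c(1-x)^{\lambda},\qquad 0\le x\le1,
\end{equation}
with $c$ uniform. Set $\kappa=1-\frac12\min\{\theta,1\}<1$.

\begin{lemma}\label{lem:w}
The function $w$ is $C^1$, $w(0)=1$, and $w/w_0$ is non-decreasing. It is unbounded if $h\not\equiv0$. With uniform constants, for all $s,t\ge0$,
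\begin{equation}\label{eq:wb}
w(s)w(t)\le w(s+t)\le Ce^{\kappa t}w(s),\qquad (\oP*w)(s)\le Cw(s).
\end{equation}
Under \eqref{C}, $w(s)\asymp e^{(1-\theta)s}$.
\end{lemma}

Here ``it'' refers to the ratio $w/w_0$. The first inequality is the analogue of Kingman's inequality for $p$-functions \cite{Ki}.

\begin{proof}
As $\hat w(1)<\infty$, $w$ is locally integrable. The equation $w=w_0+w_0*\oP*w$ shows first that $w$ is continuous, and then that it is $C^1$ with $w'=(1-\mu)w+\oP*w$. With $\tilde w=w/w_0$ and $\tilde\Pi=\oP/w_0$, this reads $\tilde w'=\tilde\Pi*\tilde w$, $\tilde w(0)=1$. So $\tilde w$ is non-decreasing, and $\tilde w'(s)\ge\int_0^s\tilde\Pi$ makes it unbounded if $h\not\equiv0$. For fixed $t$, the function $z(s)=\tilde w(s+t)/\tilde w(t)$ satisfies $z(s)\ge1+\int_0^s\tilde\Pi*z$. Iteration gives $z\ge\tilde w$, which is the first inequality.

Let $W(s)=\int_0^sw$. For $u\ge1$ we have $\widehat W(u)=1/(u\varphi(u))$, and
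\[
u\varphi(u)=u^2+(\mu-1)u-\int_{(0,\infty]}(1-e^{-ur})\,\Pi(dr)
\]
is the Laplace exponent of a possibly killed spectrally negative L\'evy process. Thus $W$ is its scale function. By \cite[Theorem 8.1]{Ky}, $W(s)/W(s+t)$ is the probability that the process, started at $0$, reaches $t$ before it is killed or passes below $-s$. This is non-decreasing in $s$. Hence $\log W$ is concave, that is, $w/W$ is non-increasing.

We have $\varphi(\kappa)\ge\kappa-1+\theta\ge\theta/2$, so $W(s)\le e^{\kappa s}\hat w(\kappa)\le Ce^{\kappa s}$. Monotonicity of $\tilde w$ gives $w\ge e^{-\mu}$ on $[0,1]$ and $w(s)\le e^\mu W(s+1)\le Ce^{\kappa s}$. This proves the second inequality for $s\le1$. For $s\ge1$, log-concavity gives
\[
\frac{w(s+t)}{w(s)}\le\frac{W(s+t)}{W(s)}\le\frac{W(1+t)}{W(1)}\le Ce^{\kappa t}.
\]
For $s\ge1$ it also gives $w'\le w^2/W\le Cw$, whence $\oP*w\le Cw$. For $s\le1$ the last bound follows from $w\asymp1$ and $\int_0^1\oP\le eH(1)\le e\mu$.

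Finally, assume \eqref{C} and $h\not\equiv0$; the case $h\equiv0$ is trivial. Then $\bar w(s)=e^{(\theta-1)s}w(s)$ solves $\bar w=z+F*\bar w$, where now $z(s)=e^{-(\mu-\theta)s}$ and $F=z*(e^{(\theta-1)\cdot}\,\oP)$. By \eqref{C}, $F$ is a probability density with finite mean. The renewal theorem \cite[XI.1]{Fe} shows that $\bar w$ has a finite positive limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}(iii)}
Let $\zeta$ be the image of $\beta$ under $x\mapsto s=-\log x$, so that $\hat\zeta(n)=m_n$. Put $U=bw+\oP*w$. We prove a more precise statement.

\begin{lemma}\label{lem:dens}\mbox{}
\begin{enumerate}[\rm(i)]
\item On $(0,1)$, $\beta$ has a positive continuous density, and $(1-x)\beta(x)=(U*\zeta)(s)$.
\item $\beta(x)\asymp w(\log(1/x))$ on $(0,\frac12]$. If $b>0$, then also $(1-x)\beta(x)\asymp\beta[x,1]$ on $[\frac12,1)$, and the constants in both estimates are uniform.
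\item $\ell$ is slowly varying, and $\beta[1-t,1]\asymp t^b\ell(1/t)$ for $0<t\le1$.
\item The measure $\eta$ given by $\eta[f]=\int\!\!\int_0^1f(xy)\,y^{\lambda-1}dy\,\beta(dx)$ satisfies $\eta\le C\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:mom}, for $n\ge1$,
\[
m_{n-1}-m_n=\frac{b+H(n)}{\varphi(n)}\,m_n=\hat U(n)\hat\zeta(n).
\]
By moment determinacy, $(e^s-1)\zeta(ds)=(U*\zeta)(s)\,ds$. In particular $\zeta$ has no atom in $(0,\infty)$, so $U*\zeta$ is continuous there. We claim that
\begin{equation}\label{eq:U}
c\,(s\wedge1)\,w(s)\le U(s)\le Cw(s).
\end{equation}
The upper bound is in \eqref{eq:wb}. If $b>0$, we even have $U\ge bw$. If $b=0$, choose $\delta\le1$ with $\oP(\delta)>0$ and use $U(s)\ge\oP(\delta)\int_0^{s\wedge\delta}w(s-r)\,dr$ together with \eqref{eq:wb}. Positivity of the density follows from \eqref{eq:U} and \eqref{eq:dom}.

(ii) Let $B(s)=\beta(e^{-s})$ and $y(s)=\int_{[0,s]}\zeta(dr)/w(r)$. For $s\ge\log2$, (i), \eqref{eq:U} and \eqref{eq:wb} give
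\begin{equation}\label{eq:gron}
B(s)\le C(w*\zeta)(s)\le Cw(s)y(s).
\end{equation}
Hence $y'=e^{-s}B/w\le Ce^{-s}y$ on $[\log2,\infty)$. As $y(\log2)\le e^\mu$, the function $y$ is bounded. In the other direction, $B(s)\ge\int_{[0,1/2]}U(s-r)\zeta(dr)\ge cw(s)$ for $s\ge\log2$, by \eqref{eq:U}, \eqref{eq:wb} and \eqref{eq:dom}. If $b>0$, then $U\asymp1$ on $[0,\log2]$, which gives the second estimate.

(iii) Since $H(k)\to0$, we have $\ell(au)/\ell(u)\to1$ for every $a>0$. Also $m_n=\ell(n)(\mu)_n/(\lambda)_n\sim Cn^{-b}\ell(n)$. As $\hat\zeta$ is monotone, Karamata's Tauberian theorem \cite[XIII.5]{Fe} gives $\zeta[0,s]\sim C's^b\ell(1/s)$ as $s\downarrow0$.

(iv) We have $\eta[p_k]=m_k/(k+\lambda)=m_{k+1}/\varphi(k+1)$, so $\eta$ has density $(w*\zeta)(\log(1/x))$. For $s\ge\log2$, \eqref{eq:gron} and (ii) give $w*\zeta\le Cw\le CB$. For $s\le\log2$, (i), \eqref{eq:U} and the proof of (iii) give
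\[
B(s)\ge\frac1s\int_{[0,s/2]}U(s-r)\zeta(dr)\ge c\,\zeta[0,s/2]\ge c\,\zeta[0,s]\ge c\,(w*\zeta)(s).\qedhere
\]
\end{proof}

Theorem \ref{thm:exist}(iii) follows, the statement on the atom being the limit $t\downarrow0$ in Lemma \ref{lem:dens}(iii). Lemmas \ref{lem:w} and \ref{lem:dens} also give $\beta(x)\asymp x^{\theta-1}$ near $0$ under \eqref{C}. In general they give, for $0<x\le y\le\frac12$,
\begin{equation}\label{eq:near0}
c\,(x/y)^{\mu-1}\le\frac{\beta(x)}{\beta(y)}\le C\,(y/x)^{\kappa},\qquad\text{and hence}\qquad\beta[0,y]\asymp y\beta(y).
\end{equation}

\subsection{Proof of Theorem \ref{thm:spec}}
By \eqref{eq:F21}, $\cP_n=\Lambda\sP_n^{(\theta)}$. So $\J\cP_n=-\lambda_n\cP_n$ and $\|\cP_n\|_\infty\le\|\sP_n^{(\theta)}\|_\infty$. The sequence $(\cP_n)$ spans $\Poly$, and it is Bessel with bound $1$ as the image of an orthonormal basis under a contraction.

Let $\cV_0=1$. For $n\ge1$, guided by the Mellin transform of the co-eigenfunctions in \cite{CPSV}, define a linear functional on $\Poly$ by
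\[
L_n(p_k)=m_kr_n(k),\qquad r_n(u)=\frac{u(u-1)\cdots(u-n+1)}{(u+\lambda)_n}.
\]
We have $k\varphi(k)m_{k-1}=\lambda_km_k$ and $\lambda_kr_n(k-1)=(\lambda_k-\lambda_n)r_n(k)$ for $k\ge1$. Hence $L_n\J=-\lambda_nL_n$, and $L_n(\cP_j)=0$ for $j\ne n$. Since $r_n(k)=0$ for $k<n$, and the leading coefficient of $\sP_n^{(\theta)}$ has modulus at least $1$,
\[
|L_n(\cP_n)|\ge\frac{(\theta)_n}{(\lambda)_n}\,\frac{n!}{(n+\lambda)_n}\ge C^{-n}.
\]
Partial fractions give
\[
r_n(u)=1+\sum_{j=0}^{n-1}\frac{c_{n,j}}{u+\lambda+j},\qquad|c_{n,j}|=\frac{(\lambda+j)_n}{j!\,(n-1-j)!}\le C^n .
\]
The numbers $m_k/(k+\lambda+j)$, $k\ge0$, are the moments of $f\mapsto\int\!\!\int_0^1f(xy)y^{\lambda+j-1}dy\,\beta(dx)$. This measure is at most $\eta\le C\beta$. Therefore $|L_n(f)|\le C^n\|f\|_1$, and $L_n/L_n(\cP_n)$ is represented by a function $\cV_n$ with $\|\cV_n\|_\infty\le C^n$. The sequence $(\cV_n)$ is biorthogonal to $(\cP_n)$, and is the only such sequence because $\Poly$ is dense.

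As $\lambda_n\sim n^2$, the series \eqref{eq:exp} converges absolutely in $\|\cdot\|_{1\to\infty}$. It agrees with $\Q_t$ on $\Poly$, so \eqref{eq:exp} holds and $\Q_t$ is compact. If $f$ is orthogonal to every $\cV_n$, then $\Q_tf=0$ for $t>0$, and so $f=0$. The Riesz projection at a non-zero eigenvalue of $\Q_t$ has finite rank, and maps each $\cP_n$ to itself or to $0$. By density its range is spanned by the $\cP_n$ that it fixes. This identifies the spectrum and the multiplicities. The inclusions $e^{t\sigma(\J)}\subset\sigma(\Q_t)$, $t>0$, then give $\sigma(\J)$.

Next we show that
\begin{equation}\label{eq:rigid}
\text{if $\cV_1$ is a multiple of $\cP_1$, then }h\equiv0 .
\end{equation}
Indeed, $\cP_1$ is a multiple of $p_1-m_1$. So there is $a\in\mathbb R$ such that $m_{k+1}-m_1m_k=a\,m_kk/(k+\lambda)$ for all $k\ge0$. This means that $\varphi(k+1)=m_1(k+\lambda)+ak$. Thus $H$ is affine on the positive integers. As it tends to $0$, it vanishes. If $\Q_t$ is self-adjoint, the $\cP_n$ are orthogonal and \eqref{eq:rigid} applies. The converse is classical.

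Finally, let $b>0$. By Lemma \ref{lem:kernels}, $V\cP_n$ is a multiple of $\sP_n^{(\mu)}$, and $V\Lambda p_n=\frac{(\theta)_n}{(\mu)_n}p_n$. Comparing leading coefficients by \eqref{eq:lead}, we get $\sigma_nV\cP_n=\sP_n^{(\mu)}$. It follows that
\begin{equation}\label{eq:Vn}
\beta[f\cV_n]=\sigma_n\,\beta_\mu[\sP_n^{(\mu)}\,Vf],\qquad f\in L^1(\beta),
\end{equation}
because both sides agree on every $\cP_j$. This yields \eqref{eq:sigma}. \qed

\subsection{Proof of Theorem \ref{thm:basis}}
If \eqref{L} fails, the eigenvalues $\ell(n)$ of $V$ tend to $0$, so $V$ is not invertible. Assume \eqref{L} from now on. By \eqref{eq:nu}, $\nu$ has finite mass $|\nu|=-\log\ell(\infty)$.

\smallskip\noindent\emph{Step 1: $V$ is invertible.}
In the variable $s$, let $Nf(s)=\int_0^\infty f(s+r)\nu(r)\,dr$. By \eqref{eq:nu}, $V=e^{-|\nu|}e^N$ on $\Poly$. So it suffices to show that $N$ is bounded on $L^2(\zeta)$. Lemmas \ref{lem:w} and \ref{lem:dens} give
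\[
\zeta(s)\asymp(s\wedge1)^{b-1}e^{-s}w(s),\qquad\nu(r)\le C(r\wedge1)^{-1}e^{-r}w(r),
\]
where $\zeta(s)$ is the density of $\zeta$. Fix $0<\epsilon<1-\kappa$. Then $\int e^{\epsilon r}\nu(r)\,dr<\infty$, and by the Cauchy--Schwarz inequality,
\[
\int(Nf)^2d\zeta\le C\int_0^\infty f(t)^2\Bigl(\int_0^te^{-\epsilon r}\nu(r)\zeta(t-r)\,dr\Bigr)dt .
\]
We show that the inner integral is at most $C\zeta(t)$. For $r\le\min\{t/2,1\}$ we have $\zeta(t-r)\le C\zeta(t)$, and $\nu$ is integrable. For the remaining $r$, the inequality $w(r)w(t-r)\le w(t)$ bounds the contribution by
\[
\frac{Ce^{-t}w(t)}{t\wedge1}\int_0^te^{-\epsilon r}\bigl((t-r)\wedge1\bigr)^{b-1}dr\le Ce^{-t}w(t)(t\wedge1)^{b-1}\le C\zeta(t).
\]

\smallskip\noindent\emph{Step 2: reduction to Jacobi series.}
Let $G(x)=x^{1-\mu}w(\log(1/x))$. By Lemmas \ref{lem:w} and \ref{lem:dens}, $G\ge1$ is non-increasing, $\beta(x)\asymp G(x)\beta_\mu(x)$ on $(0,1)$, and
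\begin{equation}\label{eq:G}
G(y)\le C(x/y)^{\mu-1+\kappa}G(x),\qquad0<y\le x\le1 .
\end{equation}
In particular $L^2(\beta)\subset L^2(\beta_\mu)$, and the identity $V\Q_t=\mathbf Q_t^{(\mu)}V$ extends from $\Poly$ to $L^2(\beta)$. This proves (i).

Write $\sP_n=\sP_n^{(\mu)}$, $E_nf=\beta_\mu[f\sP_n]\sP_n$ and $S_n=E_0+\dots+E_n$. Since $V\cP_n$ is a multiple of $\sP_n$, we have $V(\cP_n\otimes\cV_n)V^{-1}=E_n$. It therefore suffices to study $E_n$ and $S_n$ on $\mathcal H=L^2(G\beta_\mu)$.

\smallskip\noindent\emph{Step 3: proof of} (ii).
The squared norm of $E_n$ on $\mathcal H$ is $\beta_\mu[\sP_n^2G]\,\beta_\mu[\sP_n^2/G]$. The second factor is $\asymp1$, by $G\ge1$ and the second part of \eqref{eq:mass}. The superlevel sets of $G$ are intervals starting at $0$. Integrating the first part of \eqref{eq:mass} over the levels, we get
\[
\beta_\mu[\sP_n^2G]\asymp\int_0^1(x+n^{-2})^{\frac12-\mu}G(x)\,\beta_\mu(dx).
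\]
This is bounded in $n$ if and only if $\beta[x^{1/2-\mu}]<\infty$, that is, $\hat w(\frac32-\mu)<\infty$. The latter is equivalent to $H(\frac32-\mu)<\frac12$, which is the stated condition.

\smallskip\noindent\emph{Step 4: \eqref{eq:B} is sufficient.}
As $\Poly$ is dense, we have a basis if and only if the $S_n$ are uniformly bounded on $\mathcal H$. Condition \eqref{eq:B} is equivalent to the existence of $A$ such that
\begin{equation}\label{eq:B2}
I(x):=\int_0^xG(y)y^{-1/2}dy\le A\sqrt x\,G(x),\qquad0<x\le1 .
\end{equation}
It says that $xI'(x)\ge I(x)/A$, so $I(y)\le(y/x)^{1/A}I(x)$ for $y\le x$. Since $2\sqrt y\,G(y)\le I(y)$, we obtain $G(y)\le C(x/y)^{1/2-1/A}G(x)$. Together with \eqref{eq:G} and $\kappa<1$, this gives a number $\delta$ such that
\begin{equation}\label{eq:G2}
G(y)\le C(x/y)^\delta G(x)\quad(y\le x),\qquad0\le\delta<\min\{\tfrac12,\mu\}.
\end{equation}
Choose $\delta'$ with $\delta<\delta'<\min\{\frac12,\mu\}$, and let $D_j=(2^{-j-1},2^{-j}]$. By Muckenhoupt's theorem (Appendix \ref{app}), the $S_n$ are uniformly bounded on both spaces $L^2(x^{\pm\delta'}\beta_\mu)$. Hence $\mathbf 1_{D_j}S_n\mathbf 1_{D_k}$ has norm at most $C2^{-\delta'|j-k|/2}$ on $L^2(\beta_\mu)$. By \eqref{eq:G2}, its norm on $\mathcal H$ is at most $C2^{-(\delta'-\delta)|j-k|/2}$. Young's inequality on $\ell^2$ completes this step.

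\smallskip\noindent\emph{Step 5: \eqref{eq:B} is necessary.}
Put $x=\sin^2(\vartheta/2)$ and $\mathsf g(\vartheta)=G(x)$. Then $S_n$ becomes the partial sum operator for the orthonormal system $(u_n)$ of \eqref{eq:darboux}, acting on $L^2(\mathsf g\,d\vartheta)$. Suppose that these operators are uniformly bounded. Fix an integer $M\ge1$ and $0<\epsilon<1/M$, and let $\chi_\pm=\mathsf g^{\pm1}\mathbf 1_{[\epsilon,1/M]}$. Let $\mathsf c_n$ be the cosine in \eqref{eq:darboux}. By \eqref{eq:darboux} and the Riemann--Lebesgue lemma, for $1\le k\le M$,
\[
\lim_{n\to\infty}\int\chi_\pm\mathsf c_nu_{n+k}\,d\vartheta=\frac1{\sqrt{2\pi}}\int\chi_\pm\cos(k\vartheta)\,d\vartheta\ge\frac{\cos1}{\sqrt{2\pi}}\int\chi_\pm\,d\vartheta .
\]
Consequently
\[
cM\int\chi_+\int\chi_-\le\lim_{n\to\infty}\int\chi_+\mathsf c_n\,(S_{n+M}-S_n)(\chi_-\mathsf c_n)\,d\vartheta\le C\Bigl(\int\chi_+\int\chi_-\Bigr)^{1/2}.
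\]
Letting $\epsilon\downarrow0$, we get $\int_0^{1/M}\mathsf g\cdot\int_0^{1/M}\mathsf g^{-1}\le CM^{-2}$. By \eqref{eq:G}, $\mathsf g(\vartheta/2)\le C\mathsf g(\vartheta)$. It follows that $\int_0^\vartheta\mathsf g\le C\vartheta\,\mathsf g(\vartheta)$, first for $\vartheta=1/M$ and then for all $\vartheta\in(0,\pi]$. This is \eqref{eq:B2}.

\smallskip\noindent\emph{Step 6: conclusion.}
Suppose that $(\sP_n)$ is an unconditional basis of $\mathcal H$. The $E_n$ are then uniformly bounded, so $\|\sP_n\|_{\mathcal H}\asymp1$ by Step 3. An unconditional basis of a Hilbert space with this property is a Riesz basis. Hence $\beta_\mu[f^2G]\le C\beta_\mu[f^2]$ for $f\in\Poly$, and $G$ is bounded. By Lemma \ref{lem:w}, $h\equiv0$. The converse is classical. Part (iv) follows from (ii) and (iii) on inserting $\beta(x)\asymp x^{\theta-1}$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}
(i) Let $T=\Q_{t_0+t}$ and $m=\beta[f]$. By \eqref{eq:exp} and \eqref{eq:t0},
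\begin{equation}\label{eq:unif}
\|Tf-m\|_\infty\le e^{-\lambda t}a,\qquad a:=\tfrac12\|f-m\|_1 .
\end{equation}
We may assume that $f$ is not constant, so that $m$ is interior to $I$. Let $D(r)=\Phi(r)-\Phi(m)-\Phi'(m)(r-m)$. The functions $f\vee m$ and $f\wedge m$ have means $m+a$ and $m-a$. By Jensen's inequality,
\[
\Ent^\Phi(f)=\beta[D(f\vee m)]+\beta[D(f\wedge m)]\ge D(m+a)+D(m-a).
\]
For $|\epsilon|\le1$ and $0\le y<1$, convexity and positivity of $\Phi''$ give $\Phi''(m+\epsilon ya)\le\Phi''(m+ya)+\Phi''(m-ya)$. Hence
\[
D(m+\epsilon a)=\epsilon^2a^2\int_0^1(1-y)\Phi''(m+\epsilon ya)\,dy\le\epsilon^2\bigl(D(m+a)+D(m-a)\bigr).
\]
With \eqref{eq:unif}, this gives $\Ent^\Phi(Tf)=\beta[D(Tf)]\le e^{-2\lambda t}\Ent^\Phi(f)$.

For hypercontractivity we use the known inequality (see \cite{RX})
\begin{equation}\label{eq:conv}
\|m+u\|_q^2\le m^2+(q-1)\|u\|_q^2,\qquad q\ge2,\quad\beta[u]=0 .
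\end{equation}
It holds because $y\mapsto\|m+yu\|_q^2$ has derivative $0$ at $0$ and, by H\"older's inequality, second derivative at most $2(q-1)\|u\|_q^2$. By \eqref{eq:unif},
\[
\|Tf\|_q^2\le m^2+(q-1)e^{-2\lambda t}\Var(f)\le\|f\|_2^2\qquad\text{if }q-1\le e^{2\lambda t}.
\]

(ii) Suppose that either estimate holds with delay $t_1\ge0$ and rate $\rho$. Apply it to $m+\epsilon u$, where $u$ is bounded and centred and $m\neq0$ is interior to $I$, and let $\epsilon\to0$. In both cases we get $\Var(\Q_{t_1+t}u)\le e^{-\rho t}\Var(u)$. Taking $u=\cP_1$ gives $\rho\le2\lambda$. If $t_1=0$ and $\rho=2\lambda$, then letting $t\to\infty$ in \eqref{eq:exp} gives $\|\cP_1\|_2\|\cV_1\|_2\le1=\beta[\cP_1\cV_1]$. So $\cV_1$ is a multiple of $\cP_1$, and $h\equiv0$ by \eqref{eq:rigid}.

(iii) Here we follow \cite{CPSV}. Let $\beta[f]=0$. By \eqref{eq:exp} and \eqref{eq:Vn},
\[
\Q_tf=\Lambda\sum_{n\ge1}e^{-\lambda_nt}\sigma_n\,\beta_\mu[\sP_n^{(\mu)}\,Vf]\,\sP_n^{(\theta)} .
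\]
Since $\Lambda$ and $V$ are contractions, $\|\Q_tf\|_2\le\sup_{n\ge1}\sigma_ne^{-\lambda_nt}\|f\|_2$. Now $\sigma_n\le\sigma_1^n$ and $\lambda_n\ge n\lambda$, so the supremum equals $\sigma_1e^{-\lambda t}$ whenever this number is at most $1$. Otherwise the claim follows from $\|\Q_t\|_{2\to2}\le1$. \qed

\subsection{Proof of Theorem \ref{thm:nowarm}(i)}
All constants in this proof are uniform. By the Cauchy--Schwarz inequality,
\[
|f(x)-f(\tfrac12)|^2\le R(x)\,\cE(f),\qquad R(x)=\Bigl|\int_{1/2}^x\frac{dy}{y(1-y)\beta(y)}\Bigr| .
\]
For $x\le\frac12$, \eqref{eq:near0} gives $\beta(x)R(x)\le Cx^{-\kappa}$. Also $\beta(x)\ge cx^{\mu}$ by Lemma \ref{lem:dens}(ii), so $R(x)\le Cx^{-\kappa-\mu}$.

For $x\ge\frac12$, let $F(x)=\beta[x,1]$. Lemma \ref{lem:dens}(ii) says that $-(1-x)F'/F\asymp1$. Hence there is $\epsilon\in(0,\frac12]$ such that $F(x)/F(y)\le((1-x)/(1-y))^\epsilon$ for $\frac12\le y\le x$. It also gives $R(x)\le C\int_{1/2}^xdy/F(y)$. Therefore $\beta(x)R(x)\le C(1-x)^{\epsilon-1}$, and $R(x)\le C(1-x)^{-\lambda}$ by \eqref{eq:dom}.

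These four bounds show that $\|R\|_{q/2}\le C$ for some uniform $q>2$. By Jensen's inequality and \eqref{eq:conv},
\begin{align*}
\Ent(f^2)&\le\frac q{q-2}\|f\|_2^2\log\frac{\|f\|_q^2}{\|f\|_2^2}\le\frac q{q-2}\bigl(\|f\|_q^2-\|f\|_2^2\bigr)\\
&\le\frac{q(q-1)}{q-2}\|f-\beta[f]\|_q^2\le\frac{4q(q-1)}{q-2}\|R\|_{q/2}\,\cE(f).
\end{align*}
This is \eqref{eq:LSI}.

The rest is the argument of Gross \cite{Gr}. Let $u\in\Poly$, and let $\Phi$ be convex and $C^2$ on the range of $u$. By \eqref{eq:jump}, $\J\Phi(u)-\Phi'(u)\J u\ge x(1-x)\Phi''(u)u'^2$. Since $\beta[\J\Phi(u)]=0$,
\begin{equation}\label{eq:diss}
-\beta[\Phi'(u)\J u]\ge\beta[x(1-x)\Phi''(u)u'^2].
\end{equation}
Let $f$ be a strictly positive polynomial. Then so is $u=\Q_tf$, and
\[
\frac d{dt}\Ent(u)\le-4\cE(\sqrt u)\le-\alpha\Ent(u).
\]
For $q=q(t)=1+(p-1)e^{\alpha t}$, we find in the same way that
\[
\beta[u^q]\,\frac d{dt}\log\|u\|_q=\frac{q'}{q^2}\Ent(u^q)+\beta[u^{q-1}\J u]\le\frac{q-1}{q^2}\bigl(\alpha\Ent(u^q)-4\cE(u^{q/2})\bigr)\le0 .
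\]
General $f$ are handled by truncation and approximation, using $|\Q_tf|\le\Q_t|f|$ and the lower semicontinuity of $\Ent$ on $L^1_+(\beta)$. \qed

\subsection{Proof of Theorem \ref{thm:nowarm}(ii)}
By \eqref{eq:near0} and Lemma \ref{lem:dens}(iii), the functions $\beta[0,t]$ and $\beta[1-t,1]$ are doubling. So there is $A$ such that $v(t)\le C(t/r)^Av(r)$ for $0<r\le t\le1$.

\smallskip\noindent\emph{Lower bound.}
Let $K\subset[0,1]$ be closed, and suppose that $\Q_t\mathbf 1_K(x)\ge\frac12$ for some $x$. Approximate $\mathbf 1_K$ from above by continuous functions. Since $\Q_t$ preserves continuity and $\beta$ has full support, we get $\|\Q_t\|_{1\to\infty}\ge1/(2\beta(K))$.

Now apply $\|\Q_tf-f\|_\infty\le t\|\J f\|_\infty$ to $p_1$, $1-p_1$ and $(p_1-\frac12)^2$ at the points $0$, $1$ and $\frac12$. By Markov's inequality, we may take for $K$ the trace on $[0,1]$ of $[0,Ct]$, of $[1-Ct,1]$ or of $[\frac12-C\sqrt t,\frac12+C\sqrt t]$. The smallest of the three masses is at most $Cv(t)$.

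\smallskip\noindent\emph{A super-Poincar\'e inequality.}
We claim that for $f\in\Poly$ and $0<r\le1$,
\begin{equation}\label{eq:SP}
\|f\|_2^2\le Cr\,\cE(f)+\frac C{v(r)}\|f\|_1^2 .
\end{equation}
With $x=\sin^2(\vartheta/2)$, we have $x(1-x)f'^2=(\partial_\vartheta f)^2$, and $\beta$ has density $\omega=\sqrt{x(1-x)}\,\beta(x)$ in $\vartheta$. Cut $[0,\pi]$ into $2\lceil r^{-1/2}\rceil$ equal intervals. Let $I$ be one of them, $f_I$ the $\beta$-mean of $f$ on $I$, and $\cE_I$ the part of $\cE$ carried by $I$. It suffices to prove that
\[
\int_I(f-f_I)^2d\beta\le Cr\,\cE_I(f)\qquad\text{and}\qquad\beta(I)\ge c\,v(r),
\]
and then to sum over $I$.

If $I$ is not an end interval, $\omega$ varies on $I$ by a bounded factor, by \eqref{eq:near0} and Lemma \ref{lem:dens}. The first inequality then follows from the usual Poincar\'e inequality. The left end interval corresponds to $x\in[0,a]$ with $a\asymp r$. There, the Cauchy--Schwarz inequality, Fubini's theorem and \eqref{eq:near0} give
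\[
\int_0^a(f(x)-f(a))^2\beta(dx)\le\cE_I(f)\int_0^a\frac{\beta[0,y]}{y(1-y)\beta(y)}\,dy\le Cr\,\cE_I(f).
\]
The right end interval is treated in the same way, using Lemma \ref{lem:dens}(ii).

For the second inequality, we observe that on each half of $[0,\pi]$, $\omega$ is either bounded below or comparable to a non-decreasing function of the distance to the endpoint. On the left half, this follows from \eqref{eq:near0} if $\theta\ge1$, since then $\kappa=\frac12$. If $\theta<1$, then \eqref{C} holds and $\omega\asymp x^{\theta-1/2}$. On the right half, $\omega\asymp(1-x)^{b-1/2}\ell(1/(1-x))$. This is monotone if $b\ge\frac12$, and bounded below if $b<\frac12$ by slow variation. So $\beta(I)$ is at least $c\sqrt r$, or at least $c$ times the mass of an end interval. This proves \eqref{eq:SP}.

\smallskip\noindent\emph{Upper bound.}
We use the method of Nash \cite{Na}, in the form of \cite{Wa}. By \eqref{eq:diss} with $\Phi(u)=u^2$, we may replace $\cE(f)$ in \eqref{eq:SP} by $-\beta[f\J f]$. The resulting inequality extends from the core $\Poly$ to the domain of $\J$ in $L^2(\beta)$.

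It also holds for the adjoint $\J^*$. Indeed, let $f$ be in the domain of $\J^*$, and let $f_k=k(k-\J)^{-1}f$. Then $f_k\to f$ in $L^2(\beta)$ and $-\J f_k=k(f-f_k)$, so
\[
-\beta[f_k\J f_k]=-\beta[f\J f_k]-k\|f-f_k\|_2^2\le-\beta[f_k\J^*f]\longrightarrow-\beta[f\J^*f].
\]

Let $f$ be in the domain of $\J$ with $\|f\|_1\le1$, and let $y(s)=\|\Q_sf\|_2^2$. Since $\|\Q_sf\|_1\le1$, there is $C_1$ such that $y+C_1ry'\le C_1/v(r)$ for all $r\in(0,1]$. Fix $a>\max\{A,1/C_1\}$ and take $r=s/(aC_1)$. For $0<s\le t\le1$ we get
\[
(s^ay)'=as^{a-1}\Bigl(y+\frac sa\,y'\Bigr)\le Cs^{a-1}\frac{(t/s)^A}{v(t)} .
\]
Integration gives $y(t)\le C/v(t)$, that is, $\|\Q_t\|_{1\to2}^2\le C/v(t)$. The same proof applies to $\Q_t^*$. Hence
\[
\|\Q_t\|_{1\to\infty}\le\|\Q_{t/2}\|_{1\to2}\,\|\Q^*_{t/2}\|_{1\to2}\le C/v(t).
\]
Under \eqref{C} and \eqref{L} we have $\beta[0,t]\asymp t^\theta$ and $\beta[1-t,1]\asymp t^b$, which gives the last assertion. \qed

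\section{Examples}\label{sec:ex}

In the following examples $\lambda>\mu$, and \eqref{L} holds.

\smallskip\noindent\emph{Exponential jumps.}
Let $h(y)=\gamma^2y^{-\delta-1}$ and $\mu=\delta+1$, where $\delta\ge0$ and $0<\gamma<\mu$. Then $\varphi(u)=u+\delta-\gamma^2/(u+\delta)$, so $\theta=\mu-\gamma$ and \eqref{C} holds. The eigenpolynomials form a Schauder basis exactly when $\gamma<\frac12$, and this basis is conditional. The spectral projections have norm of order $\sqrt{\log n}$ if $\gamma=\frac12$, and $n^{\gamma-1/2}$ if $\gamma>\frac12$. The family studied in \cite[Section 4]{CPSV} has $\gamma=1$, so its projections grow like $\sqrt n$. The choices $\delta\ge1$, $\gamma<\frac12$ satisfy \eqref{eq:old} and have bounded projections.

\smallskip\noindent\emph{Stable jumps.}
Let $\oP(r)=\gamma r^{-a}/\Gamma(1-a)$ with $0<a<1$ and $0<\gamma<\mu$. Both $\Pi$ and $\hbar$ are infinite. We have $H(u)=\gamma u^{a-1}$, and $\theta$ is the root in $(0,1)$ of $\theta+\gamma(1-\theta)^{a-1}=\mu$. So \eqref{C} holds, and all the results of Section \ref{sec:main} apply.

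\smallskip\noindent\emph{Bounded projections without a basis.}
Let $\mu=\frac32$ and $\oP(r)=\gamma(1+r)^{-2}$ with $0<\gamma<\frac12$. Then $H(0)=\gamma<\frac12$, so the projections are bounded. If $(\cP_n)$ were a basis, \eqref{eq:G2} would give $\hat w(u)<\infty$ for some $u<0$. This is impossible, because $H=\infty$ on $(-\infty,0)$.

\appendix
\section{Classical Jacobi polynomials}\label{app}

Let $0<a<\lambda$. The invariant law $\beta_a$ of $\Jd_a$ has density proportional to $x^{a-1}(1-x)^{\lambda-a-1}$ and moments $(a)_n/(\lambda)_n$. Its orthonormal polynomials, with the sign fixed by $\sP_n^{(a)}(0)>0$, are
\begin{equation}\label{eq:F21}
\sP_n^{(a)}(x)=\sP_n^{(a)}(0)\sum_{k=0}^n(-1)^k\binom nk\frac{(n+\lambda-1)_k}{(a)_k}\,x^k .
\end{equation}
They are multiples of $P_n^{(a-1,\lambda-a-1)}(1-2x)$ in the notation of \cite{Sz}, and $\Jd_a\sP_n^{(a)}=-\lambda_n\sP_n^{(a)}$. The leading coefficient is
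\begin{equation}\label{eq:lead}
(-1)^n\,\frac{c_n(\lambda)}{\sqrt{(a)_n(\lambda-a)_n}},
\end{equation}
where $c_n(\lambda)>0$ does not depend on $a$. Its modulus is at least $1$, because the monic orthogonal polynomial has norm at most $\beta_a[p_n^2]^{1/2}\le1$. The norms $\|\sP_n^{(a)}\|_\infty$ grow at most polynomially \cite[Theorem 7.32.1]{Sz}.

Now let $a=\mu$, $\sP_n=\sP_n^{(\mu)}$ and $x=\sin^2(\vartheta/2)$. The functions $u_n(\vartheta)=(x(1-x))^{1/4}\beta_\mu(x)^{1/2}\sP_n(x)$ are orthonormal in $L^2(0,\pi)$. By \cite[Theorem 8.21.13]{Sz}, for $1/n\le\vartheta\le\pi/2$,
\begin{equation}\label{eq:darboux}
u_n(\vartheta)=\sqrt{\frac2\pi}\,\cos\Bigl(\bigl(n+\tfrac{\lambda-1}2\bigr)\vartheta-\tfrac\pi2\bigl(\mu-\tfrac12\bigr)\Bigr)+O\Bigl(\frac1{n\vartheta}\Bigr).
\end{equation}
By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}, $\sP_n(x)^2\le Cn^{2\mu-1}$ for $x\le n^{-2}$, and the reverse inequality holds for $x\le cn^{-2}$. These facts imply that, for $n\ge1$ and $0<x\le1$,
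\begin{equation}\label{eq:mass}
\int_0^x\sP_n^2\,d\beta_\mu\asymp\int_0^x(y+n^{-2})^{\frac12-\mu}\beta_\mu(dy),\qquad\int_{1/4}^{1/2}\sP_n^2\,d\beta_\mu\ge c .
\end{equation}
Indeed, the upper bound holds pointwise on $(0,\frac12]$, and both sides are $\asymp1$ for $x\ge\frac12$. For $x\le An^{-2}$, with $A$ any fixed constant, the lower bound comes from the Mehler--Heine formula. For $An^{-2}\le x\le\frac12$ with $A$ large, the right side is $\asymp\vartheta$, while \eqref{eq:darboux} gives $\int_{\vartheta/2}^\vartheta u_n^2\ge c\vartheta-C/n$. The second part of \eqref{eq:mass} also follows from \eqref{eq:darboux}.

Finally, we use the following case of Muckenhoupt's theorem \cite{Mu}. \emph{If $|\delta|<\min\{\frac12,\mu\}$, the partial sum operators $f\mapsto\sum_{k\le n}\beta_\mu[f\sP_k]\sP_k$ are bounded on $L^2(x^\delta\beta_\mu)$, uniformly in $n$.}

\end{document}
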